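\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\HH{\mathbb H}
\newcommand\LL{\mathcal L}
\newcommand\NN{\mathfrak N}
\newcommand\im{\operatorname{Im}}

\begin{document}
\begin{flushleft}
{\Large\bf A normal form for the regularization of twisted cycles
under resonance}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We consider the map from the twisted homology of a hyperplane
arrangement to its locally finite twisted homology near a resonant
value of the exponents. Under a convexity condition on the resonant
edges, we bring this map to an explicit diagonal form, simultaneously
in all the exponents. This determines its kernel, its image and the
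poles of the regularization. For Selberg type integrals, every pattern
of resonance at the finite marked points is allowed. We obtain the
dimension of the space of regularizable cycles and, in the symmetric
case, its character.

\section{Introduction and Main results}

An Euler type integral
\begin{equation}\label{int}
\int_\gamma\ \prod_{e\in E}\ell_e(x)^{\alpha_e}\,dx_1\cdots dx_m ,
\end{equation}
with $\ell_e$ of degree one, is usually written with a non-compact
cycle $\gamma$. To continue it in the exponents, one replaces $\gamma$
by a compact twisted cycle. For generic exponents this can be done in
exactly one way \cite{KY}. At resonant exponents it may be impossible,
and Mimachi and Yoshida \cite{MY} put forward the problem of describing
the kernel and the image of the map from compact to locally finite
cycles. Following \cite{MOY}, they treated the symmetric part of a
Selberg type integral when the resonance lies in codimension two.
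Selberg type integrals whose exponents come from representations of
Lie algebras are studied in \cite{CV}\cite{V2}.

For a general real arrangement, Varchenko \cite{V1} computed the
determinant of a closely related matrix. Its Smith normal form is
studied in \cite{DH}. Over the polynomial ring, it has a diagonal form
only if the arrangement has normal crossings \cite{GZ}. Our aim is to
show that, \emph{locally in the exponents}, a diagonal form exists for
an arbitrary complex arrangement and a wide class of resonances, and to
write it down.
\medskip

Let $\ell_e$ $(e\in E)$ be linear forms defining distinct hyperplanes
in $\PP^m$, $m\ge1$, and let $X$ be the complement of their union. We
assume that the matroid of these forms is connected of rank $m+1$. The
connected flats $F\ne\emptyset,E$ correspond to the dense edges.
Blowing up these edges in the order of increasing dimension gives a
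smooth compactification $\overline X$ of $X$. Its boundary is a simple
normal crossing divisor with one component $D_F$ for each such $F$.

A set $N$ of these flats is \emph{nested} if any two or more pairwise
incomparable members are the connected components of a flat. We use the
following facts from \cite{DP}. The intersection
$D_N=\bigcap_{F\in N}D_F$ is non-empty exactly when $N$ is nested, and
is then smooth and connected. Let $D_N^\circ$ be its part lying on no
other $D_F$. Then $D_N^\circ$ is the product of the projective
arrangement complements of the minors $G/G^-$ for $G\in N\cup\{E\}$,
where $G^-$ is the union of the members of $N$ strictly contained in
$G$. Thus, with Crapo's beta invariant,
\begin{equation}
\beta_N:=\prod_{G\in N\cup\{E\}}\beta(G/G^-)
=(-1)^{m-|N|}\chi(D_N^\circ).
\end{equation}

Let $R$ be a commutative Noetherian local ring with residue field
$\kappa$. Let $\LL$ be a local system of free $R$-modules of rank one
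on $X$, with monodromy $q_e$ around $\ell_e=0$. Its monodromy around
$D_F$ is $q_F=\prod_{e\in F}q_e$. For (\ref{int}) we have
$q_e=\exp(2\pi\sqrt{-1}\alpha_e)$, and $R$ is either $\C$ or the ring
of germs of holomorphic functions of the exponents. Consider the
natural map
$$\iota:\ H_m(X,\LL)\longrightarrow H^{\rm lf}_m(X,\LL).$$
The elements of its image are the \emph{regularizable cycles}.

We call $F$ \emph{resonant} if $q_F=1$ in $\kappa$. Let $\NN$ be the
collection of nested sets of resonant flats, including the empty set.
For $\delta\in\Z^E$ write $\delta(F)=\sum_{e\in F}\delta_e$. Our
convexity condition is the following.
\begin{itemize}
\item[(C)] For each $N\in\NN$ there is $\delta\in\Z^E$ such that
$\delta(F)=0$ for $F\in N\cup\{E\}$, and $\delta(F)>0$ for every
$F\notin N$ with $N\cup\{F\}\in\NN$.
\end{itemize}
It holds, for instance, whenever the indicator vectors of $E$ and of
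the resonant flats are linearly independent. It places no bound on the
codimensions of the resonant edges or on the depth of their nesting.
Put
\begin{equation}\label{IN}
I_N=\sum_{M\in\NN,\ M\supset N}(-1)^{|M|-|N|}\beta_M
\qquad(N\in\NN).
\end{equation}

\begin{thm}
Assume {\rm(C)}. Then $H_k(X,\LL)$ and $H_k^{\rm lf}(X,\LL)$ vanish for
$k\ne m$, and are free of rank $\beta_\emptyset$ for $k=m$.

{\rm(1)} The numbers $I_N$ are non-negative. There are $R$-bases
$\{c_{N,i}\}$ of $H_m(X,\LL)$ and $\{\gamma_{N,i}\}$ of
$H_m^{\rm lf}(X,\LL)$, indexed by $N\in\NN$ and $1\le i\le I_N$, such
that
\begin{equation}\label{normal}
\iota(c_{N,i})=\prod_{F\in N}(1-q_F)\cdot\gamma_{N,i}.
\end{equation}

{\rm(2)} Let $R$ be a field. Then
$$\dim\im\iota=\sum_{N\in\NN}(-1)^{|N|}\beta_N .$$
Moreover, $\LL$ extends across the resonant divisors, and taking tubes
gives an exact sequence
\begin{equation}\label{res}
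\begin{split}
\cdots\to\bigoplus_{N\in\NN,\,|N|=2}H_{m-2}(D_N^\circ,\LL)
&\to\bigoplus_{N\in\NN,\,|N|=1}H_{m-1}(D_N^\circ,\LL)\\
&\to H_m(X,\LL)\to\im\iota\to0 .
\end{split}
\end{equation}
\end{thm}

For the ring of germs, (\ref{normal}) shows that the regularization of
$\gamma_{N,i}$ has simple poles along the walls $q_F=1$ with $F\in N$,
and no other poles. Since $\sum_{N\ni F}I_N=\beta_{\{F\}}$, the product
of the diagonal entries is $\prod_F(1-q_F)^{\beta(F)\beta(E/F)}$, taken
over the resonant flats. This is the local form of the determinant
formula of Varchenko's type.
\medskip

We turn to the Selberg type integral with independent exponents
(cf.\ \cite{Ao}). For $n\ge2$ and distinct $z_1,\dots,z_n\in\C$, let
$\LL$ be the complex local system spanned by the branches of
$$\Phi=\prod_{1\le i<j\le m}(x_i-x_j)^{g_{ij}}
\prod_{i=1}^m\prod_{k=1}^n(x_i-z_k)^{\lambda_{ik}} .$$
Put $g_{ji}=g_{ij}$ and
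$\lambda_{i\infty}=-\sum_{k=1}^n\lambda_{ik}-\sum_{j\ne i}g_{ij}$. For
$S\subset\{1,\dots,m\}$ and $k=1,\dots,n,\infty$, put
$$g(S)=\sum_{i<j,\ i,j\in S}g_{ij},\qquad
\lambda_k(S)=g(S)+\sum_{i\in S}\lambda_{ik}.$$
We assume
\begin{equation}\label{nonres}
g(S)\notin\Z\quad(|S|\ge2),\qquad
\lambda_\infty(S)\notin\Z\quad(S\ne\emptyset).
\end{equation}
Nothing is assumed about $\lambda_1(S),\dots,\lambda_n(S)$.

\begin{thm}
The condition $(\ref{nonres})$ implies {\rm(C)}. Under
$(\ref{nonres})$, the dimension of $\im\iota$ is the coefficient of
$y_1\cdots y_m$ in
$$\frac{C_1(y)\cdots C_n(y)}{(1-y_1-\cdots-y_m)^{n-1}},\qquad
C_k(y)=\sum(-1)^s\prod_{h=1}^s(|S_h\setminus S_{h-1}|-1)!
\prod_{i\in S_s}y_i .$$
Here the sum is over all chains
$\emptyset=S_0\subsetneq S_1\subsetneq\cdots\subsetneq S_s$, $s\ge0$,
with $\lambda_k(S_h)\in\Z$ for every $h$.
\end{thm}

When $g_{ij}=g$ and $\lambda_{ik}=\lambda_k$, the symmetric group
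$\mathfrak S_m$ acts on $X$, and on $\LL$ by substitution in the
branches of $\Phi$. Let $p_d$ denote the power sum symmetric functions,
and put
$$\nu_k(a)=a\lambda_k+\binom a2g,\qquad
L_{b,\nu}=\frac1b\sum_{d\mid b}c_d(\nu)\,p_d^{\,b/d}\quad(\nu\in\Z),$$
where $c_d(\nu)$ is the sum of the $\nu$-th powers of the primitive
$d$-th roots of unity.

\begin{thm}
In the symmetric case, under $(\ref{nonres})$, the Frobenius
characteristic of $\im\iota\otimes{\rm sgn}$ is the part of degree $m$
of
$$\frac1{(1-p_1)^{n-1}}\prod_{k=1}^n\Bigl(\sum(-1)^s\prod_{h=1}^s
L_{a_h-a_{h-1},\ \nu_k(a_h)-\nu_k(a_{h-1})}\Bigr).$$
Here the sum is over $0=a_0<a_1<\cdots<a_s\le m$, $s\ge0$, with
$\nu_k(a_h)\in\Z$ for every $h$.
\end{thm}

In the setting of \cite{MY}, the only resonances are $\nu_k(2)\in\Z$
for $k\le r$. Suppose that $r_0$ of these integers are even and $r_1$
are odd. Substitute $p_d=y^d$, respectively $p_d=(-1)^{d-1}y^d$, in
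Theorem 3. The skew-invariant and the invariant parts of $\im\iota$
then have as dimensions the coefficients of $y^m$ in
$$(1-y^2)^{r_0}(1-y)^{1-n}\qquad\text{and}\qquad
(1-y^2)^{r_1}(1-y)^{1-n}.$$
The ${}_3F_2$ of \cite{MY} is this coefficient when all $r$ integers
have the same parity and the sign of the action is chosen accordingly.

We do not settle the problem for all exponents, and (C) cannot simply
be omitted. For $(x/(x-1))^{1/2}(y/(y-1))^{1/2}$, the group $H_2$ is
spanned by the product of two large circles. Hence $\iota=0$, whereas
$I_\emptyset=1$.

\section{Proof of Theorem 1}

Let $Y$ be the complement in $\overline X$ of the non-resonant
divisors, and let $j:X\to Y$ be the inclusion. Partial
compactifications of this kind are used in \cite{AV} to compute
intersection cohomology; see \cite{BL} for related computations with
perverse sheaves. The local system $\LL\otimes_R\kappa$ extends to a
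local system $\LL_\kappa$ on $Y$. The sets $D_N^\circ$ with $N\in\NN$
stratify $Y$. Put
$$Y_N=Y\cap D_N,\qquad \mathcal S_N=\LL_\kappa|_{Y_N}[m-|N|],$$
and regard $\mathcal S_N$ as a complex on $Y$.

\begin{lem}\label{strata}
Let $N\in\NN$ and $d=m-|N|$.

{\rm(1)} $H^k(D_N^\circ,\LL_\kappa)=H^k_c(D_N^\circ,\LL_\kappa)=0$ for
$k\ne d$.

{\rm(2)} The map $H^k_c(Y,\mathcal S_N)\to H^k(Y,\mathcal S_N)$ is
bijective. Both sides vanish for $k\ne0$ and have dimension $I_N$ for
$k=0$.
\end{lem}

\begin{proof}
Take $\delta$ as in (C). The rational function
$f=\prod\ell_e^{\delta_e}$ has order $\delta(F)$ along $D_F$. Hence it
restricts to a unit on $D_N^\circ$, of order $\delta(F)$ along the
boundary divisor $D_{N\cup\{F\}}$ of $D_N$. The monodromy around this
divisor is $q_F$. So $f$ vanishes along each boundary divisor with
trivial monodromy over $\kappa$.

Being a product of complements of essential arrangements, $D_N^\circ$
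is closed in an algebraic torus. Lemma \ref{key} of Section 5 therefore
gives $H^k(D_N^\circ,\LL_\kappa)=0$ for $k<d$. The vanishing for $k>d$
holds because $D_N^\circ$ is affine. The same applies to the dual
$\LL_\kappa^\vee$, and Poincar\'e duality gives (1).

The manifold $Y_N$ is the union of the strata $D_M^\circ$ with
$M\in\NN$, $M\supset N$. By (1), we have $H_c^k(Y_N,\LL_\kappa)=0$ for
$k>d$, and likewise for $\LL_\kappa^\vee$. By duality,
$H^k(Y_N,\LL_\kappa)=0$ for $k<d$. Now $D_N\setminus Y_N$ is a normal
crossing divisor with non-trivial monodromy around each component. So
the extension of $\LL_\kappa|_{Y_N}$ to $D_N$ by zero equals its
derived direct image, and $H^*_c=H^*$ on $Y_N$. Only the degree $d$
survives. Its dimension is $(-1)^d\chi(Y_N)$, which is (\ref{IN}) by
additivity of the Euler characteristic.
\end{proof}

The space $X$ is the interior of a compact manifold with boundary.
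Hence $H_*(X,\LL)$ and $H_*^{\rm lf}(X,\LL)$ are computed by finite
complexes of finitely generated free $R$-modules. By Lemma
\ref{strata}\,(1) for $N=\emptyset$ and Poincar\'e duality, their
reductions to $\kappa$ have homology only in degree $m$. Since $R$ is
local, each complex is homotopy equivalent to a free module of rank
$\beta_\emptyset$ placed in degree $m$. This proves the first assertion
of the theorem. It also shows that $\iota$ is compatible with passage
to quotients of $R$.
\medskip

Until the end of Proposition 1, we suppose that $R$ is Artinian.
Consider the abelian category of perverse sheaves of $R$-modules on the
stratified space $Y$, for the middle perversity \cite[\S2.1]{BBD}.
Since $Y_N$ is smooth, $\mathcal S_N$ is the intermediate extension of
a simple local system on $D_N^\circ$. So it is a simple object. Let
$\mathcal P$ be the full subcategory of finite iterated extensions of
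the $\mathcal S_N$. It is closed under subquotients. By Lemma
\ref{strata}\,(2),
$$\HH(P):=H^0_c(Y,P)=H^0(Y,P)$$
is an exact $R$-linear functor on $\mathcal P$.

The complexes $A=j_!\LL[m]$ and $B=Rj_*\LL[m]$ belong to $\mathcal P$.
Indeed, a composition series of $R$ reduces the claim to $R=\kappa$.
In that case the exact sequence of sheaves
$$0\to j_!\LL\to\LL_\kappa\to\bigoplus_{|N|=1}\LL_\kappa|_{Y_N}
\to\bigoplus_{|N|=2}\LL_\kappa|_{Y_N}\to\cdots$$
exhibits $A$ as an iterated extension of the $\mathcal S_N$. The claim
for $B$ is the Verdier dual of the claim for $j_!\LL^\vee[m]$. If
$u:A\to B$ is the natural morphism, Poincar\'e duality gives
\begin{equation}\label{Hu}
\iota=\HH(u).
\end{equation}

We shall compare $\HH$ with local functors, of the kind used in
\cite{GGM}. For $N\in\NN$, choose a point of $D_N^\circ$ and
coordinates centred there, among them local equations $w_F$ of $D_F$
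for $F\in N$. Let $\Theta_N$ be the set where the $w_F$ are real with
$0\le w_F<\varepsilon$ and the other coordinates vanish. Put
$$\mu_N(P)=R\Gamma_c(\Theta_N,P|_{\Theta_N})[\,|N|-m\,].$$

\begin{lem}\label{local}
{\rm(1)} $\mu_N(\mathcal S_N)\cong\kappa$, and $\mu_N(\mathcal S_M)=0$
for $M\ne N$. Consequently $\mu_N$ is an exact functor from
$\mathcal P$ to $R$-modules of finite length.

{\rm(2)} $\mu_N(A)$ and $\mu_N(B)$ are free of rank one. In suitable
bases, $\mu_N(u)$ is multiplication by $\prod_{F\in N}(1-q_F)$.
\end{lem}

\begin{proof}
The set $\Theta_N\cap Y_M$ is empty unless $M\subset N$. For
$M\subset N$ it is a product of $|N|-|M|$ half-open intervals. A
half-open interval has no cohomology with compact supports, so the
first statement follows. By induction on the length, $\mu_N(P)$ lies in
degree zero for all $P\in\mathcal P$. This gives the exactness.

For (2), consider first a punctured disc with monodromy $q$. On
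$[0,\varepsilon)$, the morphism $j_!\LL\to Rj_*\LL$ is represented by
$$\bigl[R_{[0,\varepsilon)}\xrightarrow{\ 1\ }R_{\{0\}}\bigr]
\longrightarrow
\bigl[R_{[0,\varepsilon)}\xrightarrow{\,1-q\,}R_{\{0\}}\bigr],$$
which is the identity in degree $0$ and multiplication by $1-q$ in
degree $1$. Applying $R\Gamma_c$ leaves $1-q:R[-1]\to R[-1]$. In
general, $u|_{\Theta_N}$ is, up to the shift, the external tensor
product of these morphisms over $F\in N$. The K\"unneth formula gives
(2).
\end{proof}

Put $C=A\oplus B\oplus\bigoplus_N\mathcal S_N$. Let
$\mathcal C\subset\mathcal P$ be the full subcategory of subquotients
of finite powers of $C$.

\begin{prop}
On $\mathcal C$ there is an isomorphism of $R$-linear functors
$$\bigoplus_{N\in\NN}\mu_N^{\oplus I_N}\ \cong\ \HH .$$
\end{prop}

\begin{proof}
We first represent $\mu_N$, by a device familiar from Tannakian theory
(cf.\ \cite[\S2]{De}). Choose generators $\xi_1,\dots,\xi_a$ of
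$\mu_N(C)$, and put $\xi=(\xi_1,\dots,\xi_a)\in\mu_N(C^a)$. Let
$Q_N\subset C^a$ be a minimal subobject with $\xi\in\mu_N(Q_N)$. We
claim that
\begin{equation}\label{ev}
{\rm Hom}(Q_N,P)\longrightarrow\mu_N(P),\qquad
\varphi\longmapsto\mu_N(\varphi)\xi,
\end{equation}
is bijective for $P\in\mathcal C$.

If $\mu_N(\varphi)\xi=0$, then $\xi\in\mu_N({\rm Ker}\,\varphi)$, and
$\varphi=0$ by minimality. So (\ref{ev}) is always injective. The $a$
projections show that it is surjective for $P=C$, hence for the powers
of $C$. Surjectivity passes to quotients, since $\mu_N$ is exact. It
also passes to a subobject $P'\subset P$: if
$\mu_N(\varphi)\xi\in\mu_N(P')$, then the composite $Q_N\to P/P'$ is
zero by injectivity. This proves the claim.

By (\ref{ev}), the space ${\rm Hom}(Q_N,\mathcal S_N)$ is spanned over
$\kappa$ by one non-zero morphism. This morphism is an epimorphism,
since $\mathcal S_N$ is simple. As $\HH$ is exact, we can lift a basis
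of $\HH(\mathcal S_N)$ to elements $h_{N,i}\in\HH(Q_N)$,
$1\le i\le I_N$. Each of them defines a natural map
$$\mu_N(P)={\rm Hom}(Q_N,P)\longrightarrow\HH(P),\qquad
\varphi\longmapsto\HH(\varphi)h_{N,i}.$$
The sum of these maps over all $N$ and $i$ is bijective for each
$P=\mathcal S_M$, by Lemma \ref{local}\,(1). Both functors are exact,
so induction on the length shows that it is bijective for all
$P\in\mathcal C$.
\end{proof}

Apply Proposition 1 to $u$. By (\ref{Hu}) and Lemma \ref{local}\,(2),
we obtain (\ref{normal}) for Artinian $R$.
\medskip

Now let $R$ be Noetherian local, with maximal ideal $\mathfrak m$. Let
$T$ be a matrix of $\iota$, and let $T'$ be the diagonal matrix
prescribed by (\ref{normal}). Both are square of size
$\beta_\emptyset=\sum_NI_N$. Consider the $R$-linear map
$$\psi(U,V)=UT-T'V$$
on pairs of square matrices. By the Artin--Rees lemma, there is
$a\ge1$ such that any element of $\im\psi$ with entries in
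$\mathfrak m^a$ belongs to $\mathfrak m\im\psi$. The result for
$R/\mathfrak m^a$ gives invertible $U,V$ with
$\psi(U,V)\equiv0\pmod{\mathfrak m^a}$. Therefore
$\psi(U,V)=\psi(U_1,V_1)$ for some $U_1,V_1$ with entries in
$\mathfrak m$. Then $U-U_1$ and $V-V_1$ are invertible, and
$(U-U_1)T=T'(V-V_1)$. This proves (1).
\medskip

Finally, let $R$ be a field. The dimension formula is immediate from
(\ref{normal}). The morphism $u$ is the composite of an epimorphism
$A\to\mathcal S_\emptyset$ and a monomorphism
$\mathcal S_\emptyset\to B$. Since $\HH$ is exact, we get a canonical
isomorphism
\begin{equation}\label{imY}
\im\iota\cong H^m_c(Y,\LL_\kappa).
\end{equation}
Filter $Y$ by the dimension of the strata. By Lemma
\ref{strata}\,(1), the spectral sequence for $H^*_c(Y,\LL_\kappa)$
reduces to a single complex, whose term of degree $d$ is
$$\bigoplus_{|N|=m-d}H^d_c(D_N^\circ,\LL_\kappa)
=\bigoplus_{|N|=m-d}H_d(D_N^\circ,\LL_\kappa).$$
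Its differentials are the connecting homomorphisms, which correspond to
the tube maps under Poincar\'e duality. By Lemma \ref{strata}\,(2), it
is exact except in degree $m$. Together with (\ref{imY}), this gives
(\ref{res}), and Theorem 1 is proved.

\section{Proof of Theorem 2}

Add the hyperplane at infinity $H_\infty$ to the arrangement. Since
$n\ge2$, the matroid is connected, and the dense edges are of three
kinds.
\begin{itemize}
\item The $x_i$ with $i\in S$ coincide, where $|S|\ge2$. The exponent
is $g(S)$.
\item The edge is cut out in $H_\infty$ by the vanishing of the
homogeneous coordinates $x_i$ with $i\notin S$, where $S\ne\emptyset$.
The exponent is minus the sum of the exponents of all factors of $\Phi$
that involve an $x_i$ with $i\in S$. This equals $\lambda_\infty(S)$.
\item We have $x_i=z_k$ for $i\in S$, where $S\ne\emptyset$. The
exponent is $\lambda_k(S)$. We denote the flat by $F_k(S)$.
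\end{itemize}
By (\ref{nonres}), only the third kind can be resonant.

The flats $F_k(S)$ and $F_k(S')$ span the connected flat
$F_k(S\cup S')$. If $k\ne l$ and $S\cap S'\ne\emptyset$, the flat
spanned by $F_k(S)$ and $F_l(S')$ contains $H_\infty$, so it is not
their union. Flats with distinct indices $k$ and disjoint sets $S$ are
the components of their union. Hence an element $N\in\NN$ consists of
one chain as in Theorem 2 for each $k$, the largest members of the $n$
chains being pairwise disjoint. Call the differences
$S_h\setminus S_{h-1}$ in these chains the \emph{blocks} of $N$. Let
$J$ be the set of indices lying in no block.

We now verify (C). Give the hyperplane $x_i=x_j$ the weight $-2$ if $i$
and $j$ lie in the same block, and $0$ otherwise. Give $x_i=z_k$ the
weight $|B|-1$ if $i$ lies in the block $B$, and $1$ if $i\in J$.
Choose the weight of $H_\infty$ so that $\delta(E)=0$. Then
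\begin{equation}\label{delta}
\delta(F_k(S))=\sum_{B}|B\cap S|\cdot|B\setminus S|+|S\cap J|.
\end{equation}
This vanishes if $F_k(S)\in N$. Suppose that $F_k(S)\notin N$ and that
$N\cup\{F_k(S)\}$ is nested. Then either $S$ lies strictly between two
consecutive members of the $k$-th chain, or $S$ meets $J$. In both
cases (\ref{delta}) is positive, as required.

It remains to compute $\beta_N$. We have
\begin{equation}\label{prod}
D_N^\circ=X_J\times\prod_BM_B .
\end{equation}
Here $X_J$ is the space of distinct points $x_i$ $(i\in J)$ of
$\C\setminus\{z_1,\dots,z_n\}$, and $M_B$ is the space of distinct
non-zero numbers $w_i$ $(i\in B)$ up to a common factor. Forgetting one
point at a time, we find
$$\chi(X_J)=(-1)^{|J|}(n-1)_{|J|},\qquad
\chi(M_B)=(-1)^{|B|-1}(|B|-1)!,$$
where $(a)_p$ is the rising factorial. Thus
$\beta_N=(n-1)_{|J|}\prod_B(|B|-1)!$. The number $(n-1)_{|J|}$ is the
coefficient of $\prod_{i\in J}y_i$ in $(1-y_1-\cdots-y_m)^{1-n}$.
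Theorem 2 now follows from Theorem 1\,(2).

\section{Proof of Theorem 3}

The group $\mathfrak S_m$ acts on $Y$ and on the extension of $\LL$,
and (\ref{imY}) is equivariant. Let $\sigma\in\mathfrak S_m$ have
${\rm cyc}(\sigma)$ cycles. The cohomology of $Y$ lies in degree $m$,
and $(-1)^m{\rm sgn}(\sigma)=(-1)^{{\rm cyc}(\sigma)}$. So the
Lefschetz formula for an automorphism of finite order gives
\begin{equation}\label{lef}
{\rm tr}(\sigma\mid\im\iota\otimes{\rm sgn})
=(-1)^{{\rm cyc}(\sigma)}\sum_{N\in\NN}\sum_Z
\chi(Z)\,{\rm tr}(\sigma\mid\LL_{z}).
\end{equation}
Here $Z$ runs over the components of the fixed locus in $D_N^\circ$,
and $z\in Z$.

There is a fixed point in (\ref{prod}) only if $\sigma$ preserves each
block and fixes $J$ pointwise. A point $w\in M_B$ is fixed exactly when
$\sigma w=\zeta_Bw$ for a root of unity $\zeta_B$. Let $d$ be the order
of $\zeta_B$. Since the $w_i$ are distinct and non-zero, $\sigma|_B$
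must consist of $r=|B|/d$ cycles of length $d$. Choosing one coordinate
in each cycle identifies the fixed locus belonging to $\zeta_B$ with
$$\{v\in(\C^*)^r\mid v_i^d\ne v_j^d\ (i\ne j)\}/\C^* .$$
Its Euler characteristic is $(-d)^{r-1}(r-1)!$.

Next we find the action on the fibre. For a block
$B=S_h\setminus S_{h-1}$ of the $k$-th chain, put
$$\nu_B=\nu_k(|S_h|)-\nu_k(|S_{h-1}|)\in\Z,\qquad
x_i=z_k+\varepsilon_Bw_i\quad(i\in B).$$
Keep the $w_i$ and the $x_i$ with $i\in J$ fixed. Divide each
$\varepsilon_B$ by the parameter of the next block in its chain, or by
$1$ if $B$ is the last block. These ratios are coordinates on a slice
transversal to $D_N$. On this slice, $\Phi$ is
$\prod_B\varepsilon_B^{\nu_B}$ times a holomorphic function that does
not vanish at the origin. The permutation $\sigma$ multiplies
$\varepsilon_B$ by $\zeta_B$. Hence it acts on the fibre by
$\prod_B\zeta_B^{\nu_B}$ or by its inverse, according to convention.
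The choice disappears on summing over the $\zeta_B$.

Including the sign in (\ref{lef}), a block with $r$ cycles of length
$d$ therefore contributes the factor
$$-\,d^{\,r-1}(r-1)!\;c_d(\nu_B).$$
The centralizer of this cycle type has order $d^rr!$. So the Frobenius
characteristic of this class function is $-L_{|B|,\nu_B}$. In the same
way, the set $J$ contributes $(n-1)_{|J|}\,p_1^{|J|}/|J|!$, which is
the term of degree $|J|$ of $(1-p_1)^{1-n}$.

For fixed sizes of the blocks, the sum over $N$ in (\ref{lef}) is the
class function induced from the corresponding Young subgroup. Induction
corresponds to multiplication of symmetric functions. Summing over the
sizes yields Theorem 3.

\section{A Key Lemma}

For complex local systems on arrangement complements, vanishing
criteria of the following kind are due to Cohen, Dimca and Orlik
\cite{CDO} and to Xie \cite{X}. We need one over an arbitrary field,
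and so we include a proof.

\begin{lem}\label{key}
Let $\overline U$ be a smooth projective variety of dimension $d$, and
let $U$ be the complement of a simple normal crossing divisor. Assume
that $U$ is a closed subvariety of an algebraic torus. Let $\LL$ be a
local system of rank one on $U$ over any field. Suppose that some unit
$f$ on $U$ vanishes along every boundary component around which $\LL$
has trivial monodromy. Then $H^k(U,\LL)=0$ for $k<d$.
\end{lem}

\begin{proof}
Let $t_1,\dots,t_r$ be the coordinates of the torus. Put $f_0=f$ and
$f_i=t_if^c$, with $c$ so large that no $f_i$ has a pole along a
component with trivial monodromy. Then
$\phi=(f_0,\dots,f_r):U\to\C^{r+1}$ is a locally closed embedding. Put
$$W_\rho=\{x\in U\mid\max_i|f_i(x)|>\rho\}.$$
We claim that
\begin{equation}\label{W}
\varinjlim_{\rho\to\infty}H^*(W_\rho,\LL)=0 .
\end{equation}
Consider the Leray spectral sequences of the inclusions
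$W_\rho\to\overline U$. Cohomology on the compact space $\overline U$
commutes with direct limits of sheaves. So it suffices to show, for
each $p\in\overline U$, that
\begin{equation}\label{stalk}
\varinjlim_{\rho,\,\Delta}H^*(\Delta\cap W_\rho,\LL)=0,
\end{equation}
where $\Delta$ runs over small polydiscs centred at $p$.

If $p$ lies on no component with non-trivial monodromy, the $f_i$ are
bounded near $p$. Then $\Delta\cap W_\rho$ is eventually empty.

Otherwise, choose coordinates $w_1,\dots,w_d$ adapted to the boundary,
such that $w_1=0$ is a component with monodromy $q\ne1$. Near $p$, each
$f_i$ is a Laurent monomial in $w$ times a function bounded away from
$0$ and $\infty$. Replacing the $f_i$ by these monomials gives a
cofinal system of open sets, and does not change the limit
(\ref{stalk}). The new sets are invariant under rotation of $w_1$.
Transport along the full rotation acts on their cohomology as the
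identity, by homotopy invariance. It also acts as multiplication by
$q^{\pm1}$. Hence the cohomology vanishes, and (\ref{W}) follows.

The closed polydiscs exhaust $\C^{r+1}$. So (\ref{W}) gives
$$H^k_c(\C^{r+1},R\phi_*\LL)=\varinjlim_\rho H^k(U,W_\rho;\LL)
=H^k(U,\LL).$$
Since $\phi$ is a locally closed embedding, $R\phi_*\LL[d]$ lies in
${}^pD^{\ge0}$. By Artin's vanishing theorem, a constructible complex
in ${}^pD^{\ge0}$ on an affine variety has no compactly supported
cohomology in negative degrees (\cite[\S4.1]{BBD},
\cite[\S5.2]{Di}). Thus the left side vanishes for $k<d$.
\end{proof}

\end{document}
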